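\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{microtype}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathscr{E}}
\DeclareMathOperator{\Span}{span}

\title{Weighted polarization and deformed Coxeter systems}
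\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the irreducible extremal configurations of the weighted strong polarization inequality, for all weights and in all dimensions $d\ge3$, apart from finitely many combinatorial types. They form two explicit families, which deform the root systems of types $A$ and $B$. Interpolation in the Aomoto space shows that the chambers of an extremal configuration have no obtuse dihedral angles. Our main geometric result is that this property alone, with no symmetry assumption, leads to a classification of Coxeter type: with finitely many exceptions, an irreducible arrangement of rank at least three with this property is classical or comes from a regular polygon. As a second application, we prove the conjecture of Manecke and Sanyal on inscribed zonotopes up to finitely many irreducible combinatorial types.
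\end{abstract}

\section{Introduction}\label{sec:intro}

Let $v_1,\dots,v_n$ be unit vectors spanning $\R^d$, and let $p_1,\dots,p_n$ be positive weights with sum $1$. The strong polarization conjecture of Ball and Frenkel, which is the case $p_j=1/n$ of the next theorem, was settled by Mart\'inez and Ortega-Moreno \cite{MOM}. The weighted form followed soon afterwards.

\begin{theorem}[Galicer, Ortega-Moreno and Pinasco \cite{GOP}]\label{thm:GOP}
There is a unit vector $u$ such that
\[
Q(u):=\sum_{j=1}^n\frac{p_j^2}{\ip{v_j}{u}^2}\le1 .
\]
\end{theorem}

A weighted configuration is \emph{extremal} if $Q\ge1$ on all of $\Sp^{d-1}$. It then has no two parallel vectors, because merging them and adding their weights would strictly increase $Q$. For equal weights, Mart\'inez and Ortega-Moreno \cite{MOM2} proved that the extremal configurations are the finite reflection systems, so Coxeter's classification \cite{Coxeter} lists them all. With unequal weights an extremal configuration need not have any reflection symmetry, and there is no group to classify. The purpose of this paper is to obtain a classification nevertheless.

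By a \emph{configuration} we mean a finite set $\cV$ of nonzero vectors, no two of them parallel. Only the lines they span matter. Its \emph{rank} is the dimension of its span, and it is \emph{irreducible} if it is not the union of two nonempty mutually orthogonal subsets. A \emph{flat} is the intersection of $\cV$ with a linear subspace, and a \emph{pencil} is a flat of rank two. The elements of a pencil span lines in a plane, at angles $\theta_k$ modulo $\pi$. The angles between consecutive lines are the \emph{gaps} of the pencil. Our starting point is the weighted version of an argument from \cite{MOM2}.

\begin{introtheorem}[Equilibrium]\label{thm:A}
A weighted configuration is extremal if and only if, for every pencil $L$ and every $v_j\in L$,
\begin{equation}\label{eq:equil}
\sum_{v_k\in L,\ k\ne j}p_k\cot(\theta_k-\theta_j)=0 .
\end{equation}
\end{introtheorem}

The equations are homogeneous, so we shall often specify weights only up to a common factor. They reduce the problem to irreducible configurations. They also settle the planar case, where each cyclically ordered list of weights has exactly one equilibrium up to rotation \cite[Section~2]{FJ}. In rank three and higher they are heavily overdetermined. The same equations occur in the theory of deformed Calogero--Moser systems; see \cite{Veselov,FJ}.

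There are two infinite families of solutions. Let $e_i$ be orthonormal vectors and let $c_i>0$. The configuration $A_d(c)$ consists of the directions
\[
\frac{e_i}{\sqrt{c_i}}-\frac{e_j}{\sqrt{c_j}}\quad\text{with weight }c_ic_j,\qquad 0\le i<j\le d .
\]
For $\gamma\ge-\min_ic_i$, the configuration $B_d(c,\gamma)$ consists of the directions
\[
\frac{e_i}{\sqrt{c_i}}\pm\frac{e_j}{\sqrt{c_j}}\quad\text{with weight }c_ic_j,
\qquad\qquad
e_i\quad\text{with weight }\tfrac12c_i(c_i+\gamma),
\]
where the indices run from $1$ to $d$, $i<j$, and directions of weight zero are omitted. These deformations of the classical root systems appear, with other weights, in the work of Chalykh and Veselov \cite{CV}. Our main result says that there is little else.

\begin{introtheorem}[Equality cases]\label{thm:B}
The configurations $A_d(c)$ and $B_d(c,\gamma)$ are extremal. There is an absolute constant $N$ such that every irreducible extremal configuration of rank $d\ge3$ with more than $N$ vectors is isometric, together with its weights, to one of them.
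\end{introtheorem}

The constant depends neither on the weights nor on the dimension. Thus there are finitely many exceptional combinatorial types altogether, and none in high dimension. Exceptions do exist: the root systems $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ are extremal, and so are their restrictions (Proposition~\ref{prop:restrict}). We do not determine the complete list of exceptions, and our proof gives no useful value of $N$.

Most of the proof ignores the weights. Equation \eqref{eq:equil} forces every gap to be at most $\pi/2$, and this implies the following property.

\begin{definition}
A configuration is \emph{right simplicial} if the hyperplanes $v^\perp$, $v\in\cV$, cut its span into simplicial cones, and every pencil with exactly two elements is an orthogonal pair.
\end{definition}

Write $A_d=\{e_i-e_j:0\le i<j\le d\}$, and for $0\le k\le d$ write
\[
D_d^k=\{e_i\pm e_j:1\le i<j\le d\}\cup\{e_1,\dots,e_k\}.
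\]
A configuration is \emph{classical} if a linear isomorphism carries its directions onto those of $A_d$ or of some $D_d^k$. A configuration of rank three is \emph{polygonal} if its lattice of flats is that of the projective line arrangement formed by the sides and the symmetry axes of a regular $m$-gon. When $m$ is even, the line at infinity may be added.

\begin{introtheorem}\label{thm:C}
There is an absolute constant $N$ such that every irreducible right simplicial configuration of rank at least three with more than $N$ elements is classical or polygonal. In particular, this applies to central arrangements whose chambers have no obtuse dihedral angle.
\end{introtheorem}

For arbitrary simplicial arrangements of rank three, this statement is a long-standing conjecture of Gr\"unbaum (see \cite{Grunbaum,Cuntz27}). Panov and Tahar \cite{PT}, building on the structure theorem of Green and Tao \cite{GT}, proved it under the assumption that the number of double points is linear in the number of lines. We show that orthogonality forces such a bound. We then show that in higher rank a pencil with five or more elements can always be enlarged by restricting the arrangement. In large rank this leaves only crystallographic arrangements, which were classified by Cuntz and Heckenberger \cite{CH}. The idea of reducing a class of simplicial arrangements to the crystallographic ones was used by Cuntz and M\"ucksch \cite{CM} in the supersolvable case.

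\subsection{Inscribed zonotopes}

A zonotope $\sum_j[-z_jv_j,z_jv_j]$, with $z_j>0$ and no two $v_j$ parallel, is \emph{inscribed} if its vertices lie on a sphere. Manecke and Sanyal \cite{MS} showed that reflection arrangements and their restrictions carry inscribed zonotopes. They conjectured that, combinatorially, there are no other irreducible examples of rank at least three, and they checked this against the known simplicial arrangements of rank three.

\begin{introtheorem}\label{thm:D}
There is an absolute constant $N$ such that, if the generators of an inscribed zonotope form an irreducible configuration of rank at least three with more than $N$ elements, then this configuration is classical.
\end{introtheorem}

Since $D_d^k$ is a restriction of the reflection arrangement $D_{d+k}$, the conjecture holds with at most finitely many irreducible exceptions.

\paragraph{Organization of the paper:} Section~\ref{sec:equil} contains the proof of Theorem~\ref{thm:A} and its first geometric consequences. In Section~\ref{sec:right} we collect the basic properties of right simplicial configurations and treat rank three. Theorem~\ref{thm:C} is proved in Section~\ref{sec:proofC}, and Theorems~\ref{thm:B} and~\ref{thm:D} are deduced from it in Section~\ref{sec:proofB}.

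\section{Weighted interpolation and equilibrium}\label{sec:equil}

In this section the $v_j$ are unit vectors, $\sum_jp_j=1$, and $f_j(x)=\ip{v_j}{x}$. The Aomoto space $AO$ is spanned by the functions $\prod_{j\in S}f_j^{-1}$, where $(v_j)_{j\in S}$ is linearly independent. By a theorem of Orlik and Terao \cite{OT}, its dimension is the number of chambers. Let
\[
\cE=\Big\{u\in\R^d:\ u=\sum_{j=1}^n\frac{p_jv_j}{f_j(u)}\Big\},
\qquad
\mu(u)=\det\Big(I+\sum_{j=1}^n\frac{p_j\,v_j\otimes v_j}{f_j(u)^2}\Big)^{-1}>0 .
\]
The points of $\cE$ are the critical points of $\frac12\|x\|^2-\sum_jp_j\log|f_j(x)|$. On each chamber this function is strictly convex, and it tends to $+\infty$ at the boundary and at infinity. Hence $\cE$ has one point in each chamber. Pairing the defining equation with $u$ gives $\|u\|=1$. The next lemma comes from \cite[Sections~2 and~4]{MOM2}; we include the short proof.

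\begin{lemma}\label{lem:interp}
An element of $AO$ that vanishes on $\cE$ is zero. Moreover,
\[
\sum_{u\in\cE}\mu(u)=1,\qquad \sum_{u\in\cE}\mu(u)Q(u)=1 .
\]
\end{lemma}

\begin{proof}
For $u\in\cE$ put
\[
M_u(x)=I+\sum_{j=1}^n\frac{p_j\,v_j\otimes v_j}{f_j(u)f_j(x)},\qquad \Lambda_u(x)=\mu(u)\det M_u(x).
\]
The Cauchy--Binet formula shows that $\Lambda_u\in AO$, and clearly $\Lambda_u(u)=1$. If $w\in\cE\setminus\{u\}$, the equations for $u$ and $w$ give $M_u(w)(u-w)=0$, so $\Lambda_u(w)=0$. By the dimension theorem the $\Lambda_u$ form a basis, and $g=\sum_ug(u)\Lambda_u$ for all $g\in AO$. This proves the first assertion.

For $g=1$, the homogeneous terms of degree $0$ give $\sum_u\mu(u)=1$. For $g=1/f_j$, the terms of degree $-1$ give $\sum_u\mu(u)p_j/f_j(u)^2=1$, because reciprocals of pairwise nonproportional linear forms are linearly independent. Multiply by $p_j$ and sum over $j$.
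\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Consider
\[
R(x)=\Big\|\sum_{j=1}^n\frac{p_jv_j}{f_j(x)}\Big\|^2-Q(x)
=\sum_{j\ne k}\frac{p_jp_k\ip{v_j}{v_k}}{f_j(x)f_k(x)}\in AO .
\]
If the configuration is extremal, Lemma~\ref{lem:interp} gives $Q=1$ on $\cE$. Then $R=0$ on $\cE$, so $R\equiv0$. Conversely, if $R\equiv0$ and $\|x\|=1$, the Cauchy--Schwarz inequality gives
\[
Q(x)\ge\Big\langle\sum_j\frac{p_jv_j}{f_j(x)},x\Big\rangle^2=1 .
\]

The function $R$ is homogeneous of degree $-2$ and has at most simple poles along the hyperplanes. It is therefore zero if and only if all these poles cancel, that is, if and only if for each $j$
\[
\sum_{L\ni v_j}S_L=0\quad\text{on }v_j^\perp,
\qquad\text{where}\quad
S_L=\sum_{v_k\in L,\ k\ne j}\frac{p_k\ip{v_j}{v_k}}{f_k}
\]
and $L$ runs over the pencils containing $v_j$. For $v_k\in L$, the restriction of $f_k$ to $v_j^\perp$ is $\sin(\theta_k-\theta_j)g_L$, where the linear forms $g_L$ are pairwise nonproportional. Hence $S_L$ is the left side of \eqref{eq:equil} divided by $g_L$. The $1/g_L$ are linearly independent, and the theorem follows.
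\end{proof}

If the gap following $\theta_j$ exceeded $\pi/2$, every term of \eqref{eq:equil} would be negative. So all gaps of an extremal configuration are at most $\pi/2$. The gaps of the pencils are exactly the dihedral angles of the chambers. The next lemma goes back to Coxeter \cite{Coxeter}; compare \cite[Section~5]{MS}.

\begin{lemma}\label{lem:nonobtuse}
A configuration whose gaps are all at most $\pi/2$ is right simplicial.
\end{lemma}

\begin{proof}
A pencil with two elements has two gaps with sum $\pi$, so both are right angles. Let $a,b$ be inner normals of two walls of a chamber. If $\ip ab>0$, the wedge $\{\ip ax>0,\ \ip bx>0\}$ has an obtuse angle, so it is cut by a third hyperplane from the pencil of $a$ and $b$. The chamber lies in one of the two smaller wedges. Its closure then meets $a^\perp$ or $b^\perp$ in codimension at least two, which is impossible. Thus the inner normals have pairwise nonpositive inner products. As they lie in an open half-space, they are linearly independent.
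\end{proof}

For $h\in\cV$, the \emph{restriction} $\cV/h$ is obtained by projecting $\cV\setminus\{h\}$ orthogonally onto $h^\perp$ and identifying parallel vectors. It defines the arrangement induced on $h^\perp$. Its flats correspond to the flats of $\cV$ containing $h$, with the rank lowered by one. In the weighted case we add the weights of the identified vectors. The following supplies the examples mentioned in the introduction.

\begin{proposition}\label{prop:restrict}
Reflection systems with invariant weights are extremal, and restrictions of extremal configurations are extremal.
\end{proposition}

\begin{proof}
In the first case \eqref{eq:equil} holds by symmetry. For the second, write $R=\sum_LR_L$, grouping the pairs according to the pencil they span. Each $R_L$ vanishes, by the proof of Theorem~\ref{thm:A} applied to $L$ alone. The projections of $v_k$ and $v_l$ onto $v_j^\perp$ have inner product $\ip{v_k}{v_l}-\ip{v_j}{v_k}\ip{v_j}{v_l}$. Up to the normalization of the weights, the function $R$ of $\cV/v_j$ is therefore
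\[
\sum_{L\not\ni v_j}R_L-\sum_{L\ne L'}S_LS_{L'}=0,
\]
where the last sum is over pencils containing $v_j$.
\end{proof}

\section{Right simplicial configurations}\label{sec:right}

\subsection{Flats and restrictions}

If a right simplicial configuration splits as a linear direct sum, then two elements from different summands form a two-element pencil, so the summands are orthogonal. Hence our notion of irreducibility agrees with the linear one used in the results quoted below. A pencil is irreducible exactly when it has at least three elements.

\begin{lemma}\label{lem:minors}
Let $\cV$ be right simplicial.
\begin{enumerate}[label=(\alph*)]
\item All flats and all restrictions of $\cV$ are right simplicial.
\item If $\cV$ is irreducible, so is every restriction $\cV/h$.
\item If $\cV$ is irreducible, every proper irreducible flat lies in an irreducible flat whose rank is greater by one.
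\end{enumerate}
\end{lemma}

\begin{proof}
(a) Faces of a simplicial cone are simplicial, and so are its tangent cones along faces, modulo their lineality spaces. It remains to check orthogonality in $\cV/h$. A two-element pencil of $\cV/h$ comes from a flat $L_1\cup L_2$ of rank three, where $L_1,L_2$ are pencils containing $h$. Any $x\in L_1\setminus\{h\}$ and $y\in L_2\setminus\{h\}$ form a two-element pencil, so $x\perp y$. If $|L_1|=2$, then $x\perp h$. Otherwise $y$ is orthogonal to two elements of $L_1$, and so $y\perp h$. In both cases the projections of $x$ and $y$ are orthogonal.

(b) Suppose that $\cV/h$ has two orthogonal parts, with preimages $F_1,F_2\subset\cV\setminus\{h\}$. Any $x\in F_1$ and $y\in F_2$ form a two-element pencil, since a third element would project into neither part. Thus $x\perp y$. Their projections are also orthogonal, so $\ip xh\ip yh=0$. Therefore $h\perp F_1$ or $h\perp F_2$, and $\cV$ is reducible.

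(c) Adjoin an element that is neither in the flat nor orthogonal to it, and take the flat they span.
\end{proof}

\subsection{Rank three}

A polygonal configuration has the following model. Let
\[
\Pi=\{(\cos\tfrac{2\pi i}{m},\sin\tfrac{2\pi i}{m},1):\ 1\le i\le m\},
\]
and let $L$ be the pencil of the $m$ directions determined by the chords of $\Pi$. The model is $\Pi\cup L$, or $\Pi\cup L\cup\{o\}$ with $m$ even and $o=(0,0,1)$. We call $\Pi$ the \emph{polygon}, $L$ the \emph{axis pencil} and $o$ the \emph{centre}.

A pencil in a configuration of rank three is \emph{modular} if it meets every other pencil. For $m\ge5$, every polygonal configuration has the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The axis pencil is modular, and it is the only pencil with more than four elements.
\item\label{P2} No three elements of $\Pi$ lie in a pencil. If the centre is present, each pencil containing it and an element of $\Pi$ contains two elements of $\Pi$.
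\item\label{P3} The polygon is the only set of $m$ elements outside $L$ with no three in a pencil.
\end{enumerate}
The first two are visible in the model, and the third follows from the second. We use three known results.

\begin{theorem}\label{thm:known}
Consider an irreducible configuration of rank three with $n$ elements whose arrangement is simplicial.
\begin{enumerate}[label=(\alph*)]
\item \textup{(Panov and Tahar \cite{PT})} For each $K$ there is $n_K$ such that, if $n>n_K$ and there are at most $Kn$ two-element pencils, then the configuration is polygonal.
\item \textup{(Cuntz and M\"ucksch \cite{CM})} If there is a modular pencil, then the configuration is polygonal.
\item \textup{(See \cite{Grunbaum,Cuntz27})} If $n\le9$, then the lattice of flats is that of $D_3^k$ for some $0\le k\le3$.
\end{enumerate}
\end{theorem}

In (c) the configuration is in fact linearly equivalent to $D_3^k$. Indeed, $D_3^0$ is a complete quadrilateral, which is projectively unique, and each $e_i$ spans the intersection of two planes spanned by elements of $D_3^0$.

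Orthogonality provides the hypothesis of (a).

\begin{proposition}\label{prop:double}
A right simplicial configuration of rank three with $n$ elements has at most $3n-3$ two-element pencils.
\end{proposition}

\begin{proof}
Let $t_k$ be the number of pencils with $k$ elements. The arrangement triangulates the projective plane with $\sum_kt_k$ vertices and $\sum_kkt_k$ edges. Euler's formula gives Melchior's relation
\[
t_2=3+\sum_{k\ge4}(k-3)t_k .
\]
Let $\delta(v)$ be the number of two-element pencils containing $v$. The $\delta(v)$ partners of $v$ lie in $v^\perp$. So if $\delta(v)\ge4$, then $\cV\cap v^\perp$ is a pencil with at least $\delta(v)$ elements. Different elements $v$ give different pencils. Consequently
\[
2t_2=\sum_v\delta(v)\le3n+\sum_{\delta(v)\ge4}\bigl(\delta(v)-3\bigr)
\le3n+\sum_{k\ge4}(k-3)t_k=3n+t_2-3 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:rank3}
There is an integer $n_0\ge4$ such that every right simplicial configuration of rank three with more than $n_0$ elements is polygonal or consists of a pencil and one vector orthogonal to it.
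\end{corollary}

We fix this $n_0$ for the rest of the paper.

\section{Proof of Theorem~\ref{thm:C}}\label{sec:proofC}

\subsection{Large pencils}

Let $L$ be a pencil in a flat $X$ of rank three, and let $h\in X\setminus L$. The elements of $X/h$ correspond to the pencils of $X$ through $h$. If $L$ is modular in $X$, then $X/h$ is just the image of $L$. If it is not, we may choose $h$ in a pencil disjoint from $L$, and then $X/h$ is a pencil of $\cV/h$ with more than $|L|$ elements.

Call $L$ \emph{saturated} if it is modular in every flat of rank three containing it and if, for each $h\notin L$, its image in $\cV/h$ has the same property. By the preceding paragraph, if $L$ is not saturated, then one or two restrictions produce a larger pencil.

\begin{lemma}\label{lem:saturated}
In an irreducible right simplicial configuration of rank at least four, a saturated pencil has at most four elements.
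\end{lemma}

\begin{proof}
Suppose that $L$ is saturated and $m=|L|\ge5$. By Lemma~\ref{lem:minors}(c) there are irreducible flats of ranks three and four containing $L$, the first inside the second. Call the first $X$, and replace $\cV$ by the second. By Theorem~\ref{thm:known}(b) and \ref{P1}, the flat $X$ is polygonal with axis pencil $L$. Let $\Pi$ be its polygon.

Assume first that $X$ is the only irreducible flat of rank three containing $L$. For every $h\notin X$ the flat spanned by $L$ and $h$ is reducible, so $h\perp L$. Choose $x\in\Pi$ not orthogonal to $L$. A third element in the pencil of $h$ and $x$ would lie outside $X$. It would then be orthogonal to $L$, forcing $x\perp L$. Hence this pencil has two elements, and $h\perp x$. So every $h\notin X$ is orthogonal to $X$, contradicting irreducibility.

There is therefore a second irreducible flat $X'\supset L$ of rank three. It too is polygonal with axis pencil $L$; let $\Pi'$ be its polygon. We claim that at most two elements of $\cV$ lie outside $X\cup X'$.

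Let $h$ be such an element. The restriction $\cV/h$ is irreducible of rank three, and the image of $L$ is modular in it. So $\cV/h$ is polygonal with the same $m$. Projection along $h$ is injective on $\Span X$ and on $\Span X'$. By \ref{P2} and \ref{P3}, the polygons $\Pi$ and $\Pi'$ have the same image in $\cV/h$. Thus the linear projection along $h$,
\[
T_h\colon\Span X'\longrightarrow\Span X,
\]
carries the directions of $\Pi'$ onto those of $\Pi$.

Identify each of these two spaces with $\Span L\times\R$, and rescale the elements of both polygons to have last coordinate $1$. Since $T_h$ fixes $\Span L$ pointwise, we have $T_h(y,1)=(y+b,s)$ for some $b\in\Span L$ and $s\ne0$. The map $y\mapsto(y+b)/s$ carries one polygon onto the other. Their diameters determine $|s|$, and once $s$ is known their centroids determine $b$. So there are at most two possibilities for $T_h$. The image of $T_h-\mathrm{id}$ is $\R h$, so $T_h$ determines $h$. This proves the claim.

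Now fix $x'\in\Pi'$. For $x\in\Pi$, a third element of the pencil of $x$ and $x'$ must lie outside $X\cup X'$. Each element outside $X\cup X'$ serves in this way for at most one $x$. Hence $x'$ is orthogonal to at least $m-2\ge3$ elements of $\Pi$, and these span $\Span X$ by \ref{P2}. Since $\Pi'$ spans $\Span X'$, we get $X'\perp X$. This is absurd, because both contain $L$.
\end{proof}

\begin{proposition}\label{prop:bounds}
Let $\cV$ be irreducible and right simplicial, of rank $d\ge4$.
\begin{enumerate}[label=(\alph*)]
\item Every pencil has at most $n_0$ elements.
\item $|\cV|\le(4n_0+1)\,n_0^{\,d-3}$.
\item If $d\ge2n_0+4$, every pencil has at most four elements.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Corollary~\ref{cor:rank3} and \ref{P1}, a pencil with more than $n_0$ elements is modular in every flat of rank three containing it. The same applies to its image in each restriction. It is therefore saturated, contrary to Lemma~\ref{lem:saturated}.

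(b) By (a), $|\cV|\le n_0|\cV/h|$. By induction and Lemma~\ref{lem:minors}, it suffices to show that $|\cV/h|\le4n_0+1$ when $d=4$. Corollary~\ref{cor:rank3} and (a) show that flats of rank three have at most $2n_0+1$ elements. So the pencils of $\cV/h$ have at most $2n_0$ elements. Now apply Corollary~\ref{cor:rank3} to $\cV/h$.

(c) As long as the rank is at least four, Lemma~\ref{lem:saturated} lets us replace a pencil with five or more elements by a larger one, lowering the rank by at most two. After $n_0$ such steps we would have an irreducible right simplicial configuration of rank at least four that violates (a).
\end{proof}

\subsection{Large rank}

A simplicial arrangement is \emph{crystallographic} if its normal vectors can be scaled so that, for each chamber, all of them are integer combinations of the normals to the walls of that chamber \cite{CuntzCr}.

\begin{theorem}[Cuntz and Heckenberger \cite{CH,CuntzCr}]\label{thm:CH}
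Every irreducible crystallographic arrangement of rank at least nine is classical.
\end{theorem}

\begin{proposition}\label{prop:large}
An irreducible right simplicial configuration $\cV$ of rank $d\ge2n_0+6$ is classical.
\end{proposition}

\begin{proof}
Since $d\ge9$, it is enough to show that $\cV$ is crystallographic.

\emph{Step 1: flats of rank three.} Let $X$ be an irreducible flat of rank three of $\cV$, or of some $\cV/h$. Proposition~\ref{prop:bounds}(c) applies to $\cV$ after at most two restrictions. So every pencil of $X$ has at most four elements, and every element of $X$ lies in at most four pencils of $X$.

If all pencils of $X$ have at most three elements, this gives $|X|\le9$. If some pencil $L$ has four elements, then the pencils through any element outside $L$ are exactly the four joining it to $L$. Then $L$ is modular, so $X$ is polygonal with $m\le4$, and again $|X|\le9$. By Theorem~\ref{thm:known}(c), $X$ is linearly equivalent to some $D_3^k$.

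\emph{Step 2: scaling the pencils.} Scale the elements of such a flat $X$ so that they correspond to $e_i\pm e_j$ and $2e_i$. Up to signs, its irreducible pencils then have one of the forms
\begin{equation}\label{eq:rank2}
\{\alpha,\beta,\alpha+\beta\},\qquad\{\alpha,\beta,\alpha+\beta,\alpha-\beta\}.
\end{equation}
For a three-element pencil, this form determines the lengths up to a common factor. For a four-element pencil, it does so once the pair $\{\alpha,\beta\}$ is specified. We call it the \emph{short pair}. It can be recognized in $X$: its members $e_i\pm e_j$ each lie in two three-element pencils, while the other two elements lie in at most one.

We check that the short pair of a four-element pencil $L$ of $\cV$ does not depend on $X$. Let $X,X'$ be distinct irreducible flats of rank three containing $L$. They span an irreducible flat $Y$ of rank four. Restricting $Y$ successively by two elements of $L$ gives an irreducible configuration of rank two, which has at least three elements. So there is $h\in Y\setminus(X\cup X')$.

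By Step~1, $Y/h$ is of type $D_3^2$ or $D_3^3$, and it contains copies of $X$ and $X'$ sharing the image of $L$. If the copy of $X$ is a proper subset, then $X$ is of type $D_3^2$ and is obtained from $D_3^3$ by deleting one element. The deleted element is some $e_i$, because deleting $e_i\pm e_j$ leaves two four-element pencils, whereas $D_3^2$ has only one. In either case the short pair of $L$ in $X$ is its short pair in $Y/h$. The same is true for $X'$, so the two short pairs agree.

Every irreducible pencil lies in an irreducible flat of rank three. We thus have well-defined length ratios $\lambda(x,y)>0$ for $x,y$ in a common irreducible pencil, with $\lambda(x,x)=1$. On each irreducible flat of rank at most three, all these ratios come from a single scaling.

\emph{Step 3: a global scaling.} Join two elements of $\cV$ if they are not orthogonal, allowing loops. This graph is connected, and $\lambda$ is defined on its edges. We show that the product of $\lambda$ along any closed walk is $1$.

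Consider a walk $x,y,z,w$ with $y\ne z$, and let $M$ be the pencil of $y$ and $z$. It has at least three elements. Each of $x,w$ is orthogonal to at most one of them, so some $t\in M$ is orthogonal to neither. The flats spanned by $M\cup\{x\}$ and by $M\cup\{w\}$ are irreducible of rank at most three. Therefore
\[
\lambda(x,y)\lambda(y,z)\lambda(z,w)
=\lambda(x,y)\lambda(y,t)\cdot\lambda(t,z)\lambda(z,w)
=\lambda(x,t)\lambda(t,w).
\]
Every closed walk can thus be shortened to length at most two without changing the product, which must then be $1$.

So $\cV$ has a scaling that realizes $\lambda$ on all nonorthogonal pairs. The graph is connected on each irreducible pencil, so every such pencil now has one of the forms \eqref{eq:rank2}.

\emph{Step 4: integrality.} Let $\alpha_1,\dots,\alpha_d$ be the inner normals of a chamber in this scaling, and cross the wall $\alpha_1^\perp$. The inner normals of the new chamber are $-\alpha_1$ and, for each $j\ge2$, the second inner normal of the adjacent sector in the pencil of $\alpha_1$ and $\alpha_j$. This pencil, with the negatives of its elements, is a linear image of a root system of type $A_1\times A_1$, $A_2$ or $B_2$. So that normal is $\alpha_j+r\alpha_1$ with $r\in\{0,1,2\}$.

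The lattice generated by the inner normals is therefore the same for all chambers. Every hyperplane is a wall of some chamber, so this lattice contains $\cV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $N=(4n_0+1)n_0^{\,2n_0+2}$. Corollary~\ref{cor:rank3} covers rank three. Proposition~\ref{prop:bounds}(b) excludes the ranks $4\le d\le2n_0+5$, and Proposition~\ref{prop:large} covers the rest. The last assertion follows from Lemma~\ref{lem:nonobtuse}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:B} and~\ref{thm:D}}\label{sec:proofB}

It remains to exclude the polygonal configurations and to find the weights on the classical ones. Suppose that a three-element pencil consists of the directions of the sides $a,b,c$ of a triangle, with opposite angles $A,B,C$. Its gaps are $A,B,C$, and equation \eqref{eq:equil} at $a$ reads $p_b\cot C=p_c\cot B$. The pencil is therefore in equilibrium if and only if the triangle is acute and
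\begin{equation}\label{eq:triple}
p_a:p_b:p_c=\cot A:\cot B:\cot C .
\end{equation}

\begin{lemma}\label{lem:regular}
Let a right simplicial configuration be polygonal with $m\ge5$. Rescale $\Pi$ to lie in an affine plane parallel to $\Span L$. Then $\Pi$ is a regular $m$-gon centred at the point of that plane nearest to the origin. The centre $o$, if present, is the direction of this point.
\end{lemma}

\begin{proof}
The $m$ points of $\Pi$ have no three on a line, and their chords have at most $m$ directions, all in $L$. By a theorem of Jamison \cite{Jamison}, such a set is the affine image of a regular $m$-gon. Let $E$ be the image of the circumscribed circle.

The tangent to $E$ at $u\in\Pi$ is parallel to the chord joining the two neighbours of $u$, so its direction $\tau$ belongs to $L$. The pencil of $u$ and $\tau$ contains no other element of $\Pi$, and by \ref{P2} it does not contain $o$. Hence $u\perp\tau$. The squared norm on $E$ is a trigonometric polynomial of degree at most two with at least five critical points, so it is constant. Thus $E$ is a circle with the stated centre, and $\Pi$ is regular.

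If $o$ is present, it forms a two-element pencil with $m/2$ elements of $L$. Hence $o\perp L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, Lemma~\ref{lem:nonobtuse} and Theorem~\ref{thm:C}, an irreducible extremal configuration of rank at least three with more than $N$ elements is polygonal with $m\ge7$, or classical of rank $d\ge4$.

\emph{The polygonal case.} Label the regular polygon of Lemma~\ref{lem:regular} cyclically as $u_i$, $i\in\mathbb Z/m$. If $u_i,u_j$ are distinct and not opposite, then $\{u_i,u_j,u_i-u_j\}$ is a pencil. Its triangle is isosceles, with apex angle $\beta_{ij}$ equal to the angle between $u_i$ and $u_j$. By \eqref{eq:triple}, all the $u_i$ have the same weight $p$, the angle $\beta_{ij}$ is acute, and the direction $u_i-u_j$ has weight
\[
p\,\cot\beta_{ij}\,\cot(\beta_{ij}/2).
\]
This is a strictly decreasing function of $\beta_{ij}$. But $u_1-u_0$ and $u_2-u_{-1}$ have the same direction, while $\beta_{0,1}<\beta_{-1,2}$. So this case does not occur.

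\emph{Type $A_d$.} The directions are the edges $\varepsilon_i-\varepsilon_j$ of a simplex with vertices $\varepsilon_0,\dots,\varepsilon_d$. Disjoint edges form two-element pencils, so they are orthogonal. It follows that
\[
a_i=\ip{\varepsilon_i-\varepsilon_j}{\varepsilon_i-\varepsilon_k}
\]
does not depend on the choice of distinct $j,k\ne i$, and that $\|\varepsilon_i-\varepsilon_j\|^2=a_i+a_j$. All triangular faces are acute, so $a_i>0$. With $c_i=1/a_i$, the simplex is congruent to the one with vertices $e_i/\sqrt{c_i}$.

In the triangle $\varepsilon_i\varepsilon_j\varepsilon_k$, the cotangent of the angle at $\varepsilon_i$ is $a_i$ divided by twice the area. So \eqref{eq:triple} says exactly that the weight of $\varepsilon_j-\varepsilon_k$, divided by $c_jc_k$, is the same for the three sides. This gives $A_d(c)$. Since we have accounted for all pencils, it also shows that $A_d(c)$ is extremal.

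\emph{Type $D_d^k$.} The directions are $\varepsilon_i\pm\varepsilon_j$ and some of the $\varepsilon_i$, for a basis $\varepsilon_1,\dots,\varepsilon_d$. For distinct $i,j,r,s$, the directions $\varepsilon_i\pm\varepsilon_r$ and $\varepsilon_j\pm\varepsilon_s$ form two-element pencils. Hence the basis is orthogonal, and we may write $\varepsilon_i=e_i/\sqrt{c_i}$. The computation for type $A$, applied to the triangles with vertices $\pm\varepsilon_i,\pm\varepsilon_j,\pm\varepsilon_r$, shows that $\varepsilon_i\pm\varepsilon_j$ has weight $c_ic_j$ after a common normalization.

The remaining pencils lie in the coordinate planes. Let $q_i\ge0$ be the weight of $e_i$, with $q_i=0$ if this direction is absent. In the plane of $e_i$ and $e_j$, the directions $\varepsilon_i\pm\varepsilon_j$ make angles $\pm\theta$ with $e_i$, where $\tan^2\theta=c_i/c_j$. Equation \eqref{eq:equil} holds at $e_i$ and $e_j$ by symmetry. At $\varepsilon_i\pm\varepsilon_j$ it reads
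\[
q_i\cot\theta+c_ic_j\cot2\theta=q_j\tan\theta,
\qquad\text{that is,}\qquad
\frac{2q_i}{c_i}-c_i=\frac{2q_j}{c_j}-c_j .
\]
Calling the common value $\gamma$, we obtain $B_d(c,\gamma)$. Read backwards, the same computation verifies \eqref{eq:equil} in every pencil of $B_d(c,\gamma)$, so these configurations are extremal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take the $v_j$ to be unit vectors. Each pencil gives a two-dimensional face of the zonotope. This face is a centrally symmetric polygon inscribed in a circle, and its exterior angles are the gaps of the pencil. Let the edge parallel to $v_j$ subtend the central angle $2\varphi_j$. Then $\sum\varphi_j=\pi/2$, the sum being over the pencil, and the gap between consecutive directions $v_j,v_k$ is $\varphi_j+\varphi_k\le\pi/2$. By Lemma~\ref{lem:nonobtuse} and Theorem~\ref{thm:C}, it only remains to exclude the polygonal configurations with $m\ge7$.

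Within a face, $z_j$ is proportional to $\sin\varphi_j$. For a three-element pencil this gives
\[
z_a:z_b:z_c=\cos A:\cos B:\cos C
\]
in place of \eqref{eq:triple}. In the notation of the previous proof, the generators along the $u_i$ therefore have a common half-length $z$, and the generator along $u_i-u_j$ has half-length $z\cos\beta_{ij}/\sin(\beta_{ij}/2)$. This is again strictly decreasing in $\beta_{ij}$, and the parallel chords $u_1-u_0$ and $u_2-u_{-1}$ give a contradiction.
\end{proof}

\end{document}
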